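\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

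\begin{document}

\title[Exact moduli for genus 2 curves with RM-5]{Exact moduli for genus 2 curves with real multiplication for discriminant 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cowan and Martin described generically which rational points of the Hilbert modular surface of discriminant 5 come from genus 2 curves with real multiplication over $\Q$. We remove the genericity and work over an arbitrary field $k$. Apart from the twists of one curve in characteristic 5, the $k$-isomorphism classes of such curves are the orbits of a group on the $k$-points of an explicit hypersurface, which is a quadric outside characteristic 2. The description holds over $\Z$. It gives a norm criterion valid at every moduli point, and shows that Brumer's family contains a quadratic twist of every such curve over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

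Our aim is to describe all genus 2 curves with real multiplication by the ring of integers of $\Q(\sqrt5)$, over any given field.

Let $\cO=\Z[\phi]$, where $\phi^2=\phi+1$, and put $\sqrt5=2\phi-1$. Write $t'$, $N(t)$ and $\Tr(t)$ for the conjugate, norm and trace of $t$. An \emph{RM-5 curve} over a field $k$ is a pair $(C,\iota)$, where $C/k$ is a smooth genus 2 curve and $\iota:\cO\to\End_k(\Jac C)$ is a ring homomorphism whose image is fixed by the Rosati involution. The coarse moduli space $Y$ of these pairs is a surface birational to the Hilbert modular surface $Y_-(5)$.

Cowan and Martin \cite[Theorem 1.1]{CM} proved that the $\C$-isomorphism classes of such curves over $\Q$ are \emph{generically} parametrized by the $(m,n)\in\Q^2$ for which $m^2-5n^2-5$ is a norm from $\Q(\sqrt5)$. We give a parametrization with no genericity hypothesis, which moreover distinguishes isomorphism classes over the ground field.

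For a binary sextic $f(u,v)=\sum a_iu^iv^{6-i}$, consider the equations
\begin{gather}
a_1-3a_6=a_5+3a_0=a_2-a_4,\label{eq:lin}\\
q(f):=a_1a_5+4a_0a_6+5a_0^2+5a_6^2+a_3(a_0-a_6)-2a_0a_2-2a_4a_6=0.\label{eq:quad}
\end{gather}
Let $\cQ$ be the scheme over $\Z[1/2]$ of solutions with nonzero discriminant. It is open in a quadric cone in $\A^5$. A unit $t=t_0+t_1\phi$ of $\cO\otimes k$ acts on $\cQ(k)$ by
\[ (t\cdot f)(u,v)=N(t)^{-2}f\bigl(t_0u+t_1v,\ t_1u+(t_0+t_1)v\bigr). \]

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic not $2$. For each $f\in\cQ(k)$, the curve $y^2=f(x,1)$ carries a natural RM-5 structure over $k$. This induces a bijection
\[ \cQ(k)/(\cO\otimes k)^\times\ \longleftrightarrow\ \{\text{RM-5 curves over }k\}/k\text{-isomorphism}, \]
except that in characteristic $5$ one must omit from the right side the twists of the pair given by $y^2=x^5-x$ with $\sqrt5$ acting as Frobenius.
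\end{thm}

This is a special case of a presentation of the moduli stack over $\Z$ (Theorem \ref{thm:stack}), which also covers characteristic 2. Passing to moduli gives the exact form of the norm criterion. Throughout, $0$ counts as a norm.

\begin{thm}\label{thm:moduli}
Let $k$ be any field.
\begin{enumerate}
\item If $\operatorname{char}k\ne2,5$, then $Y$ is the open subset, where the discriminant is nonzero, of the surface
\begin{equation}\label{eq:surface}
\gamma^2=5V+20U,\qquad N(\xi)=U^2V^3
\end{equation}
in $\PP(1,2,2,5,5)$. Here $\gamma,U,V$ have weights $1,2,2$, and $\xi\in\cO\otimes k$ has two coordinates of weight $5$. A point of $Y(k)$, written with coordinates in $k$, comes from an RM-5 curve over $k$ if and only if $U$ is a norm from $\cO\otimes k$.
\item If $\operatorname{char}k=2$ or $5$, every point of $Y(k)$ comes from an RM-5 curve over $k$.
\end{enumerate}
\end{thm}

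The $(m,n)$-plane is birational to the chart $\gamma UV\neq0$, where $100U=-(m^2-5n^2-5)\gamma^2$.

\subsection{Strategy of proof}
The proof in \cite{CM} reduces Mestre's conic, which degenerates at special points. We instead use the real multiplication to choose a basis of differentials. Over $\C$, the coefficients of the resulting sextic are meromorphic Hilbert modular forms. Estimating their poles shows that \eqref{eq:lin} and \eqref{eq:quad} express the vanishing of holomorphic forms of weights $(2,0)$, $(0,2)$ and $(-3,-3)$, and there are no nonzero forms of these weights. A dimension count gives the converse. To reach all characteristics, we recognize the space of models of RM-5 curves and an explicit smooth scheme as normalizations of the same scheme.

\subsection{Moduli of rational curves}
In \cite[Theorem 5.1]{CM} there is a list of Igusa--Clebsch invariants containing those of all RM-5 curves over a subfield $k$ of $\C$. Each entry is realized by a curve over $k$. However, the real multiplication is shown to descend only for the main family of the list, and only when the geometric endomorphism ring is commutative. The remaining cases are left open in \cite[Remark 5.2]{CM}: noncommutative endomorphism rings, a family at infinity, and curves with extra automorphisms. We show that in all of them some model over $k$ has its real multiplication defined over $k$ (Corollary \ref{cor:list}).

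Cowan, Frengley and Martin \cite{CFM} later extended the generic theorem to thirteen further discriminants. Their results are also generic and in characteristic 0, and they do not settle these cases.

\subsection{Models of curves}
Brumer \cite{Bru} (see also \cite{Has}) found the family of RM-5 curves
\begin{multline}\label{eq:brumer}
C_{b,c,d}:\ y^2+\bigl(x^3+x+1+c(x^2+x)\bigr)y\\
=b+(1+3b)x+(1-bd+3b)x^2+(b-2bd-d)x^3-bdx^4.
\end{multline}
Whether rational parameters give all RM-5 curves over $\Q$ up to twist is raised as an open question in both \cite[\S7.2]{CM} and \cite[\S1.3]{CFM}. They do.

\begin{thm}\label{thm:brumer}
Let $k$ be a field other than $\F_2$ and $\F_4$. Every RM-5 curve over $k$, apart from those omitted in Theorem \ref{thm:main}, is a quadratic twist of $C_{b,c,d}$ for some $b,c,d\in k$.
\end{thm}

In fact Brumer's family is the universal curve for a fine moduli problem over $\Z$ (Proposition \ref{prop:brumer}).

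\subsection{Additional remarks}
The shape of the equations over $\C$ is visible in earlier work. Kieffer, Page and Robert \cite[Appendix A]{KPR} normalize the curve by eigenforms for the real multiplication. They find by $q$-expansions that two coefficients of the sextic vanish, and express combinations of the others in Gundlach's forms; the quadratic relation can be read off from their formulas. The same two coefficients vanish in the model of \cite[Proposition 6.3]{CM}. Eigenforms also appear in Poonen's argument \cite[Proposition 3.1]{CFM}. The use of theta gradients and of their order of vanishing on products of elliptic curves follows Cl\'ery, Faber and van der Geer \cite{CFG}. Our contribution is the converse at every point, the description over arbitrary fields and over $\Z$, and their consequences.

We do not treat other discriminants. Numbered references to \cite{CM} and \cite{CFM} are to the arXiv versions.

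\section{Moduli spaces}

We identify a binary form in $u,v$ with its value at $(x,1)$. Let $S_d$ denote the vector group over $\Z$ of forms of degree $d$. Let $T$ be the smooth group scheme with $T(R)=(\cO\otimes R)^\times$. It acts on $(u,v)$ by multiplying $u+\phi v$, with determinant $N(t)$.

\subsection{Weierstrass models}
Let $\cP\subset S_3\times S_6$ be the open subscheme of pairs $(A,B)$ for which $y^2+Ay=B$ is a smooth curve in $\PP(1,1,3)$. Such a model has the basis of differentials
\[ \omega_1=\frac{x\,dx}{2y+A},\qquad \omega_0=\frac{dx}{2y+A}. \]
We use the following standard fact (see \cite{LK,Liu}). A genus 2 curve over any base, with a given basis of differentials, has Zariski locally a model inducing that basis. The model is unique up to the substitutions $y\mapsto y+j$ with $j\in S_3$, which act by
\begin{equation}\label{eq:shift}
(A,B)\mapsto(A+2j,\ B-Aj-j^2).
\end{equation}
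A change of basis by a matrix $t$ acts by $(A,B)\mapsto\bigl((\det t)^{-1}A\circ t,\ (\det t)^{-2}B\circ t\bigr)$. When $2$ is invertible, the model can be rewritten as $y^2=f$ with $f=A^2+4B$.

\subsection{Real multiplication and differentials}
Call an RM-5 curve over a field \emph{exceptional} if $\phi$ acts on $H^0(C,\Omega)$ as a scalar.

\begin{lemma}\label{lem:exc}
Exceptional pairs exist only in characteristic $5$. Over an algebraically closed field of characteristic $5$ there is exactly one up to isomorphism. It is $C_0:y^2=x^5-x$, with $\sqrt5$ acting as the Frobenius endomorphism $\pi$ of $\Jac(C_0/\F_5)$.
\end{lemma}

\begin{proof}
We may assume the field is algebraically closed. Put $J=\Jac C$. The characteristic polynomial of $\phi$ on $H^1_{\rm dR}(J)$ is $(X^2-X-1)^2$. Outside characteristic 5 there are thus two eigenspaces of dimension 2. They are orthogonal for the polarization, as $\phi$ is self-adjoint, so neither is isotropic. Hence neither is $H^0(C,\Omega)$.

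One counts $\#C_0(\F_5)=\#C_0(\F_{25})=6$. So $\pi^2=5$, and $\pi$ is self-adjoint. All Weierstrass points of $C_0$ are rational, so $\pi$ is trivial on the 2-torsion and $(1+\pi)/2$ is an endomorphism. Since $\pi$ kills differentials, this gives an exceptional pair.

Conversely, let $(C,\iota)$ be exceptional in characteristic 5 and put $s=\iota(\sqrt5)$. Then $s$ kills differentials and has degree 25, so $s=a\circ\mathrm{Fr}$ for an isomorphism $a:J^{(5)}\to J$. As $s^2=5$, the Verschiebung is $s\circ a$. It too kills differentials, so the Cartier operator of $C$ vanishes. Write $C$ as $y^2=f=x^5+e_4x^4+e_3x^3+e_2x^2+x$. The Cartier--Manin matrix consists of the coefficients of $x^3,x^4,x^8,x^9$ in $f^2$, namely
\[ 2e_2,\qquad e_2^2+2e_3,\qquad e_4^2+2e_3,\qquad 2e_4. \]
So $f=x^5+x$, and we may take $C=C_0$.

Now $s=\epsilon\pi$ with $\epsilon\in\Aut(J)$. Both $s$ and $\pi$ multiply the polarization by 5, so $\epsilon$ preserves it and comes from $\Aut(C_0)$. Both are trivial on $J[2]$, so $\epsilon$ fixes all Weierstrass points, and $s=\pm\pi$. The automorphism $(x,y)\mapsto(2x,\sqrt2\,y)$ conjugates $\pi$ to $-\pi$.
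\end{proof}

Let $\cX$ be the stack over $\Z$ of families of RM-5 curves with no exceptional fibre. Call a basis of differentials \emph{adapted} if
\begin{equation}\label{eq:adapted}
\phi^*\omega_1=\omega_0,\qquad \phi^*\omega_0=\omega_1+\omega_0.
\end{equation}
A nonscalar $2\times2$ matrix has a cyclic vector. Hence on $\cX$ the bundle of differentials is locally free of rank one over $\cO$ tensored with the structure sheaf, and the adapted bases form a $T$-torsor.

Rapoport \cite[Th\'eor\`eme 1.20]{Rap} proved that the stack of principally polarized abelian surfaces with self-adjoint $\cO$-action satisfying this freeness condition is smooth over $\Z$ of relative dimension 2. In genus 2 the Torelli morphism of stacks is \'etale, because $\mathrm{Sym}^2H^0(\Omega)\to H^0(\Omega^{\otimes2})$ is an isomorphism (see \cite{OS}). Therefore \emph{$\cX$ is smooth over $\Z$ of relative dimension $2$}.

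\section{A quadric of binary sextics}

\subsection{Eigencoordinates}
Let $W\subset S_6$ be defined by \eqref{eq:lin}. It is a direct summand of rank 5, with coordinates $a_0,a_3,a_4,a_6$ and the common value $e$ in \eqref{eq:lin}. Let $\Lambda\subset S_3$ be the direct summand of rank 2 consisting of the cubics
\begin{equation}\label{eq:Lambda}
r(x^3+3x+1)+s(3x^2+3x+2).
\end{equation}
Over $\Z[1/5,\phi]$, the forms $w=u+\phi v$ and $w'=u+\phi'v$ are a basis of $S_1$. Write $f=\sum b_iw^iw'^{\,6-i}$. An element $t\in T$ multiplies $b_i$ by $t^{i-2}t'^{\,4-i}$.

\begin{lemma}\label{lem:eigen}
Over $\Z[1/5,\phi]$, the module $\Lambda$ is spanned by $w^3$ and $w'^3$, and $W$ is defined by $b_2=b_4=0$. On $W$,
\begin{equation}\label{eq:qeigen}
q(f)=25\,(b_3^2-5b_1b_5-20b_0b_6).
\end{equation}
Over $\Z$, both $W$ and $\Lambda$ are $T$-stable, $\Lambda\cdot\Lambda\subset W$, and $q(t\cdot f)=N(t)^2q(f)$ for $f\in W$.
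\end{lemma}

\begin{proof}
The cubic $w^3$ is \eqref{eq:Lambda} with $(r,s)=(1,\phi)$, which proves the first claim. The coefficients $(a_6,\dots,a_0)$ of three basic sextics are
\begin{align*}
w^6&:\ (1,\ 6\phi,\ 15\phi^2,\ 20\phi^3,\ 15\phi^4,\ 6\phi^5,\ \phi^6),\\
w^5w'&:\ (1,\ 1+4\phi,\ 5+10\phi,\ 10\phi^2,\ 5\phi,\ -2-5\phi,\ -\phi^4),\\
w^3w'^3&:\ (1,\ 3,\ 0,\ -5,\ 0,\ 3,\ -1).
\end{align*}
These and their conjugates satisfy \eqref{eq:lin}. They span a direct summand of rank 5, which must be $W$. Substituting them in $q$ gives \eqref{eq:qeigen}. By flatness the last assertions can be checked over $\Q(\sqrt5)$, where they follow from the first ones.
\end{proof}

\subsection{Theta gradients}

\begin{prop}\label{prop:complex}
Let $y^2=f$ be a model of an RM-5 curve over $\C$ whose basis of differentials is adapted. Then $f\in\cQ(\C)$.
\end{prop}

\begin{proof}
Let $R=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and let $\mathfrak h$ be the set of $\tau$ in the Siegel upper half space of degree 2 that commute with $R$. The eigenvalues of $\tau$ identify $\mathfrak h$ with a product of two upper half planes. The group $\Gamma=\SL_2(\Z[R])\subset\Sp_4(\Z)$ acts on it as $\SL_2(\cO)$. The diagonal of $\mathfrak h$ consists of the scalar matrices, and has reduced equation $\tau_{12}=0$.

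Every principally polarized complex abelian surface with self-adjoint $\cO$-action is isomorphic to $J_\tau=\C^2/(\Z^2+\tau\Z^2)$ for some $\tau\in\mathfrak h$, with $\phi$ acting by $R$ \cite[Chapter IX]{vdG}. If $u,v$ are the coordinates on $\C^2$, then $(du,dv)$ is an adapted basis.

Let $\chi$ be the product of the ten even theta constants, and put
\[ \Theta_\tau(u,v)=\prod_{m\text{ odd}}\bigl(u\,\partial_1\theta_m(\tau,0)+v\,\partial_2\theta_m(\tau,0)\bigr). \]
We use four known facts.
\begin{enumerate}
\item[(a)] If $\delta\in\Sp_4(\Z)$ has lower blocks $c,d$, and $D=c\tau+d$, then
\[ \chi(\delta\tau)=\pm\det(D)^5\chi(\tau),\qquad \Theta_{\delta\tau}\circ{}^tD^{-1}=\pm\det(D)^3\,\Theta_\tau. \]
See \cite{CFG}.
\item[(b)] If $J_\tau=\Jac C$, the zeros of $\Theta_\tau$ are the branch points of the canonical map $(du:dv)$ of $C$. Indeed, the six factors define the tangent lines to the theta divisor at its Weierstrass points.
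\item[(c)] The divisor of $\chi$ on $\mathfrak h$ is the $\Gamma$-orbit of the diagonal, with multiplicity one \cite{Gun}.
\item[(d)] A holomorphic Hilbert modular form of weight $(k_1,k_2)\neq(0,0)$ with $\min(k_1,k_2)\le0$ is zero \cite[\S I.4]{Fre}. By squaring, this also holds for forms with a sign character.
\end{enumerate}
By (b), and since $\cQ$ is stable under $T$ and under scalars, it suffices to show that $\Theta_\tau$ satisfies \eqref{eq:lin} and \eqref{eq:quad} for all $\tau\in\mathfrak h$. By (a), $b_i(\Theta)$ is a holomorphic Hilbert modular form of weight $(i+3,9-i)$, up to a sign character.

When $\tau_{12}=0$, each odd theta function is the product of an odd and an even elliptic theta function. So three factors of $\Theta_\tau$ become multiples of $u$, and the other three become multiples of $v$. It follows that
\begin{equation}\label{eq:order}
a_i(\Theta)\ \text{vanishes to order at least $|i-3|$ along the diagonal.}
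\end{equation}
The equations \eqref{eq:lin} do not involve $a_3$, so they hold on the diagonal. Thus $b_4(\Theta)$ and $b_2(\Theta)$ vanish on the diagonal, and hence on its orbit. By (c), their quotients by $\chi$ are holomorphic, of weights $(2,0)$ and $(0,2)$. By (d) they are zero, which proves \eqref{eq:lin}.

Now \eqref{eq:qeigen} shows that $q(\Theta)$ has weight $(12,12)$. By \eqref{eq:order}, each term of \eqref{eq:quad} vanishes to order at least 3 along the diagonal. So $q(\Theta)/\chi^3$ is holomorphic of weight $(-3,-3)$, and is zero by (d).
\end{proof}

\section{Models over the integers}

For $(A,B)\in\Lambda\times W$ we have $A^2+4B\in W$. Put
\[ \tilde q(A,B)=\tfrac1{16}\,q(A^2+4B). \]
Over $\Z[1/5,\phi]$, write $A=\eta w^3+\eta'w'^3$ and $B=\sum c_iw^iw'^{\,6-i}$. Then \eqref{eq:qeigen} gives
\begin{equation}\label{eq:qtilde}
\tilde q=25\bigl(c_3^2+\eta\eta'c_3-\eta^2\eta'^2-5(c_1c_5+\eta^2c_0+\eta'^2c_6+4c_0c_6)\bigr).
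\end{equation}
So $\tilde q$ has no denominator at 2, and is a polynomial with integer coefficients on $\Lambda\times W$. Define
\[ \cZ=\{(A,B)\in(\Lambda\times W)\cap\cP:\ \tilde q(A,B)=0\}. \]
By Lemma \ref{lem:eigen}, $\cZ$ is stable under $T\ltimes\Lambda$, where $\Lambda$ acts by \eqref{eq:shift}. Over $\Z[1/2]$, the map $(A,B)\mapsto(A,A^2+4B)$ identifies $\cZ$ with $\Lambda\times\cQ$.

\begin{lemma}\label{lem:smooth}
The scheme $\cZ$ is smooth over $\Z$. At every point of $\cQ$, one of $a_0,a_6$ is nonzero.
\end{lemma}

\begin{proof}
If $f\in W$ has $a_0=a_6=0$, then $q(f)=a_1^2$. So $q(f)=0$ would force a double root at $x=0$. This proves the second claim. In the coordinates $a_0,a_3,a_4,a_6,e$ we have $\partial q/\partial a_3=a_0-a_6$ and $\partial q/\partial a_4=-2(a_0+a_6)$. Hence $\cQ$ is smooth over $\Z[1/2]$.

In characteristic 2, the derivatives of \eqref{eq:qtilde} with respect to $c_0$ and $c_6$ are $\eta^2$ and $\eta'^2$. They do not both vanish, because a smooth model has $A\ne0$.
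\end{proof}

\begin{thm}\label{thm:stack}
The curve $y^2+Ay=B$ over $\cZ$ carries an RM-5 structure for which $(\omega_1,\omega_0)$ is adapted. It induces an isomorphism of stacks over $\Z$
\[ [\cZ/(T\ltimes\Lambda)]\ \xrightarrow{\ \sim\ }\ \cX. \]
In particular, over any field $k$, the isomorphism classes of nonexceptional RM-5 curves are the orbits of $T(k)\ltimes\Lambda(k)$ on $\cZ(k)$.
\end{thm}

\begin{proof}
Put $\mathcal G=T\ltimes S_3$. Let $\cP_0$ be the closed subscheme of $\cP_\Q$ on which $A^2+4B\in\cQ$. It is isomorphic to $(S_3\times\cQ)_\Q$, so it is integral of dimension 8, as $q$ has rank 5 on $W$. We construct two schemes that are smooth over $\Z$, are finite over $\cP$, and have generic fibre $\cP_0$.

\emph{The first scheme.} Let $\cP_1$ classify triples $(A,B,\iota)$, where $(A,B)\in\cP$ and $\iota$ is an RM-5 structure satisfying \eqref{eq:adapted}. It is a $\mathcal G$-torsor over $\cX$, so it is smooth over $\Z$ of relative dimension $2+2+4=8$.

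The map $\cP_1\to\cP$ is finite and unramified. Indeed, the scheme of endomorphisms of a polarized abelian scheme is unramified and satisfies the valuative criterion of properness. The self-adjoint roots of $X^2-X-1$ have bounded Rosati norm, so they form a subscheme of finite type, and this subscheme is closed. Finally, \eqref{eq:adapted} is a closed condition.

In characteristic 0 an endomorphism is determined by its action on differentials. So $(\cP_1)_\Q\to\cP_\Q$ is also injective on geometric points, and is a closed immersion. Its source is reduced, and is nonempty because $y^2=x^5-1$ has RM-5 over $\C$. By Proposition \ref{prop:complex} it factors through $\cP_0$. Comparing dimensions gives $(\cP_1)_\Q=\cP_0$.

\emph{The second scheme.} Let $\cP_2=(\cZ\times S_3)/\Lambda$ be the $\mathcal G$-scheme induced from the $(T\ltimes\Lambda)$-scheme $\cZ$. It is isomorphic to $\cZ\times\Lambda^c$ for any complement $\Lambda^c$ of $\Lambda$ in $S_3$, so it is smooth over $\Z$. It maps to $\cP$ by
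\[ (A,B,j)\mapsto(A^*,B^*)=(A+2j,\ B-Aj-j^2). \]
Over $\Z[1/2]$ this is an isomorphism onto the closed subscheme where $A^{*2}+4B^*\in\cQ$. In particular $(\cP_2)_\Q=\cP_0$.

It remains to check finiteness over $\Z[1/5,\phi]$. There we may take $\Lambda^c$ to consist of the cubics $j=j_2w^2w'+j_1ww'^2$. We have $A=A^*-2j$ and $B=B^*+A^*j-j^2$. Index coefficients by the power of $w$. The conditions $c_4=c_2=0$ on $B$ then read
\[ j_2^2=B_4^*+A_2^*j_2+A_3^*j_1,\qquad j_1^2=B_2^*+A_1^*j_1+A_0^*j_2. \]
So the structure sheaf of $\cP_2$ is generated over that of $\cP$ by $1,j_1,j_2,j_1j_2$.

\emph{Comparison.} Both $\cP_1$ and $\cP_2$ are normal, flat over $\Z$, and finite over $\cP$, with generic fibre $\cP_0$. Each is therefore the normalization of $\cP$ in the function field of $\cP_0$, and $\cP_1\cong\cP_2$ over $\cP$. This isomorphism is $\mathcal G$-equivariant over $\Q$, and hence over $\Z$ by flatness. Restricting it to $\cZ\subset\cP_2$ gives the RM-5 structure, and
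\[ \cX=[\cP_1/\mathcal G]\cong[\cP_2/\mathcal G]=[\cZ/(T\ltimes\Lambda)]. \]
The last assertion holds because torsors under $T$ and under $\Lambda$ over a field are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over $\Z[1/2]$ we have $\cZ=\Lambda\times\cQ$. The group $\Lambda$ acts simply transitively on the first factor and trivially on the second. So $\cX=[\cQ/T]$ over $\Z[1/2]$. Now apply Theorem \ref{thm:stack} and Lemma \ref{lem:exc}.
\end{proof}

\section{Moduli for rational curves}

\subsection{The norm criterion}
Suppose $\operatorname{char}k\neq2,5$, and put $E=\cO\otimes k$. By Lemma \ref{lem:eigen}, the elements of $W(k)$ are the sextics
\[ f=\Tr(\alpha w^6+\beta w^5w')+\gamma\,(ww')^3,\qquad \alpha,\beta\in E,\ \gamma\in k. \]
Put
\begin{equation}\label{eq:invariants}
U=N(\alpha),\qquad V=N(\beta),\qquad \xi=\alpha^2\beta'^{\,3}.
\end{equation}
Then $q(f)=0$ reads $\gamma^2=5V+20U$.

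\begin{proof}[Proof of Theorem \ref{thm:moduli}(1)]
The torus $T$ acts on the affine variety $\cQ$ with finite stabilizers, so $Y=\cQ/T$. The norm one subtorus acts on $b_6,b_5,b_3,b_1,b_0$ with weights $6,4,0,-4,-6$. Its invariants are therefore generated by
\[ \gamma=b_3,\quad U=b_0b_6,\quad V=b_1b_5,\quad \xi=b_6^2b_1^3,\quad \xi'=b_0^2b_5^3, \]
with the single relation $\xi\xi'=U^2V^3$. An element $t\in T$ multiplies these by $N(t)$ to the powers $1,2,2,5,5$. As tori are linearly reductive, this gives the description \eqref{eq:surface}.

A $k$-point of a weighted projective space has a representative with coordinates in $k$. If $U\ne0$, then \eqref{eq:surface} shows that $\gamma$ or $\xi$ is nonzero. So $U$ is well defined up to squares in $k^\times$. By Theorem \ref{thm:main} and \eqref{eq:invariants}, the norm condition is necessary. For sufficiency we must solve \eqref{eq:invariants} for $\alpha,\beta\in E$.

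Suppose $UV\ne0$ and $U=N(\alpha_0)$. Then $\beta_0=\xi/(UV)$ has norm $V$, and $\epsilon=\alpha_0^2\beta_0'^{\,3}/\xi$ has norm 1. Take $\alpha=\epsilon\alpha_0$ and $\beta=\epsilon\beta_0$. Then $\alpha^2\beta'^{\,3}=\epsilon^{-1}\alpha_0^2\beta_0'^{\,3}=\xi$.

Suppose $UV=0$ and $\xi=0$. The element $\rho=\gamma\phi/\sqrt5\in E$ has norm $\gamma^2/5$. Take $(\alpha,\beta)=(0,\rho)$ if $U=0$, and $(\alpha,\beta)=(\rho/2,0)$ if $V=0$.

Finally suppose $UV=0$ and $\xi\ne0$. Then $N(\xi)=0$, so $E=k\times k$, and by symmetry we may assume $\xi=(\xi_1,0)$. Take $\alpha=(1/\xi_1,\,U\xi_1)$ and $\beta=(V/\xi_1,\,\xi_1)$.
\end{proof}

\subsection{Comparison with the Elkies--Kumar coordinates}
Let $k$ have characteristic 0. Elkies and Kumar \cite{EK} give the birational model
\begin{equation}\label{eq:EK}
z^2=2\,(6250h^2-4500g^2h-1350gh-108h-972g^5-324g^4-27g^3)
\end{equation}
of $Y_-(5)$. Put $h_0=9(250g^2+75g+6)/6250$. Completing the square in $h$ shows that
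\begin{equation}\label{eq:chart}
\gamma=1,\qquad U=-\frac{30g+4}{100},\qquad V=\frac{30g+9}{25},\qquad \xi=h-h_0-\frac{z\sqrt5}{250}
\end{equation}
is an isomorphism from the affine surface \eqref{eq:EK} to the chart $\gamma\ne0$ of \eqref{eq:surface}. Homogenize $g$ and $h$ by setting
\[ G=\frac{25V-9\gamma^2}{30},\qquad H=\frac{\Tr\xi}2+\frac{9\gamma\,(250G^2+75G\gamma^2+6\gamma^4)}{6250}. \]

\begin{lemma}\label{lem:IC}
The Igusa--Clebsch invariants of a point of $Y$ are
\[ (I_2:I_4:I_6:I_{10})=(24G+6\gamma^2:\ 9G^2:\ 81G^3+18G^2\gamma^2+36H\gamma:\ 4H^2), \]
and $Y$ is the open subset $H\neq0$ of \eqref{eq:surface}.
\end{lemma}

\begin{proof}
Put $\mu=m+n\sqrt5$ and $M=m^2-5n^2$. Consider the sextic $\sum b_ix^i$ with $b_2=b_4=0$ and
\begin{gather*}
b_6=\mu'^2,\qquad b_5=-2M\mu',\qquad b_3=-10M(M-5),\\
b_1=-2M(M-5)^2\mu,\qquad b_0=-(M-5)^3\mu^2.
\end{gather*}
By \cite[Proposition 6.3]{CM}, its invariants are $(24g+6:9g^2:81g^3+18g^2+36h:4h^2)$, where
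\[ 30g+9=M,\qquad h=h_0+\frac{mM(M-5)}{12500},\qquad z=\frac{nM(M-5)}{50}. \]
These $b_i$ make \eqref{eq:qeigen} vanish, and they give
\[ \frac U{\gamma^2}=\frac{5-M}{100},\qquad \frac V{\gamma^2}=\frac M{25},\qquad \frac\xi{\gamma^5}=\frac{M(M-5)\mu'}{12500}. \]
This agrees with \eqref{eq:chart}, so the formula holds on a dense subset of $Y$.

The invariants $I_{2j}$ of $\sum b_ix^i$ are polynomials in $\gamma,U,V,\xi,\xi'$, and
\[ I_2=6\gamma^2+40V-240U=5(24G+6\gamma^2). \]
By density, each $I_{2j}$ is identically $5^j$ times the corresponding entry in the statement. In particular the discriminant is $5^5\cdot4H^2$.
\end{proof}

The same formulas identify the part $M(M-5)\ne0$ of the $(m,n)$-plane with the chart $\gamma UV\neq0$. The inverse is $\mu'=-5\xi/(\gamma UV)$.

\begin{cor}\label{cor:list}
Let $k$ have characteristic $0$. A point $(I_2:I_4:I_6:I_{10})$ comes from an RM-5 curve over $k$ if and only if it has one of the following forms:
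\begin{enumerate}
\item $(24g+6:9g^2:81g^3+18g^2+36h:4h^2)$, where $(z,g,h)$ is a $k$-point of \eqref{eq:EK}, $h\ne0$, and $30g+4$ is a norm from $\cO\otimes k$;
\item $(8:1:3:s)$, where $s\in k^\times$ and $s(3125s-8)$ is a square in $k$, possibly zero;
\item $(0:0:0:1)$, provided $5$ is a square in $k$.
\end{enumerate}
Every point with $I_{10}\neq0$ in the list of \cite[Theorem 5.1]{CM} has one of these forms. If a curve $C/k$ has such invariants and $\Aut(C_{\bar k})=\{\pm1\}$, then $C$ itself has RM-5 over $k$.
\end{cor}

\begin{proof}
Since $-1=N(\phi)$, the chart $\gamma\ne0$ gives exactly (1).

Suppose $\gamma=0$ and $V\ne0$. Then $V=-4U$ and $N(\xi)=-64U^5$. So $U=N\bigl(\phi\xi/(8U^2)\bigr)$ is always a norm. Write $2\xi=\xi_1+\xi_2\sqrt5$ with $\xi_1,\xi_2\in k$, so that the equation of the surface is $4\xi_1^2-20\xi_2^2=V^5$. Lemma \ref{lem:IC} gives the invariants $(8:1:3:s)$, with
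\[ s=\frac{32\,\xi_1^2}{3125\,V^5},\qquad s(3125s-8)=\Bigl(\frac{32\,\xi_1\xi_2}{25\,V^5}\Bigr)^2. \]
Conversely, if $s(3125s-8)=\nu^2$, take $(V,\xi_1,\xi_2)=(10s,\,3125s^3,\,25s^2\nu)$. This gives (2).

If $\gamma=V=0$, then $U=0$ and $\xi$ is a nonzero element of norm 0. Such an element exists exactly when 5 is a square in $k$. This gives (3).

Of the six cases in \cite[Theorem 5.1]{CM}, the first, second, fifth and sixth are visibly contained in (1)--(3). The other two come from $k$-points of \eqref{eq:EK}, with no norm condition imposed. The third has $8h=9g^2$ and $-3(128g+9)=9\nu^2$ for some $\nu\in k$. Then
\[ 30g+4=\frac{11^2-5(3\nu)^2}{64} \]
is a norm. The fourth has $z=0$ and $30g+4=m^2-5$, with $m\in k$ or $m=\sqrt5$. This is a norm as well.

Finally, if $\Aut(C_{\bar k})=\{\pm1\}$, any two models over $k$ are quadratic twists of each other. Real multiplication passes to quadratic twists, since it commutes with $-1$.
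\end{proof}

\subsection{Characteristics 2 and 5}

\begin{lemma}\label{lem:aut}
Let $(C,\iota)$ be a nonexceptional RM-5 curve over an algebraically closed field of characteristic $p\in\{2,5\}$. If $\Aut(C,\iota)\ne\{\pm1\}$, then $(C,\iota)$ can be defined over $\overline\F_p$.
\end{lemma}

\begin{proof}
It suffices to define $C$ over $\overline\F_p$, since an abelian variety over an algebraically closed field acquires no new endomorphisms under field extension. An automorphism other than $\pm1$ acts nontrivially on the $x$-line. So it acts on differentials by a nonscalar $t\in T$ of finite order.

If $p=5$, then $T/\G_m\cong\G_a$, and $t$ acts on the $x$-line with order 5. The six branch points must consist of its fixed point and one orbit. Hence $C\cong C_0$.

If $p=2$, then $T$ is a torus and $t$ has odd order. After squaring, the automorphism has odd order too, and by averaging it is conjugate in $T\ltimes\Lambda$ to an element of $T$. So we may assume that a model $(A,B)\in\cZ$ is fixed by a nonscalar $t=(t_1,t_2)$. Use the notation of \eqref{eq:qtilde} and the coordinate $X=w/w'$. By symmetry assume $\eta\ne0$. Then $t_2=t_1^2$ and $t_1\neq1$. The element $t$ multiplies $\eta'$ by $t_1^3$ and $c_i$ by $t_1^{6-i}$. Smoothness above $X=0$ requires $\eta'\neq0$ or $c_1\ne0$.

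If $\eta'\ne0$, then $t_1^3=1$, so $c_1=c_5=0$. Using $T$ and $\Lambda$ we can arrange $\eta=\eta'=1$ and $c_0=c_6=0$. Then \eqref{eq:qtilde} gives $c_3\in\F_4$.

If $c_1\ne0$, then $t_1^5=1$, so $\eta'=c_0=c_3=c_5=0$. We can arrange $c_6=0$ and $\eta=c_1=1$. The curve is then $y^2+X^3y=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}(2)]
Let $p=\operatorname{char}k$ and $P\in Y(k)$. Suppose first that $P$ lies over a closed point of $Y_{\F_p}$, with finite residue field $\F\subset k$. The corresponding pair over $\overline\F$ is isomorphic to its Frobenius conjugate. It descends to $\F$, since its automorphism group is finite and the Galois group is $\widehat\Z$.

Otherwise, by Lemmas \ref{lem:exc} and \ref{lem:aut}, $P$ lies in the open set of nonexceptional pairs with automorphism group $\{\pm1\}$. Over this set, $\cX\to Y$ is a gerbe banded by $\Z/2$. If $p=2$, then $H^2_{\text{\'et}}(k,\Z/2)=0$ by Artin--Schreier theory, so $P$ lifts. If $p=5$, the fibre of $\cQ\to Y$ over $P$ is a torsor under $T/\{\pm1\}\cong\G_m\times\G_a$, so it has a $k$-point.
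\end{proof}

\section{Comparisons with known families}

\subsection{Mestre's family}
Solving \eqref{eq:lin} and \eqref{eq:quad} with $a_0=0$, $a_6=1$, $a_1=a$ and $a_2=b$ gives
\[ f=x\bigl(x^5+(a-3)x^4+(b-a+3)x^3+(a^2-a-2b-1)x^2+bx+a\bigr). \]
This is Mestre's family \cite{Mes}, as written in \cite[\S7.1]{CM}. Up to scaling it is thus a hyperplane section of $\cQ$.

\subsection{Brumer's family}
Outside characteristic 2, Brumer's family is the affine chart $a_6=1$ of $\cQ$. We prove a more precise statement over $\Z$.

Call a section $P$ of a family of RM-5 curves \emph{admissible} if it is disjoint from its hyperelliptic conjugate, and the differentials vanishing along $P$ generate all differentials under the action of $\cO$. In a model with adapted basis, the differential vanishing above $(u_0:v_0)$ is $(v_0-u_0\phi)\omega_1$. So over a field, $P$ is admissible exactly when it is not a Weierstrass point and $u_0^2+u_0v_0-v_0^2\ne0$.

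\begin{prop}\label{prop:brumer}
Triples $(C,\iota,P)$ with $P$ admissible are represented over $\Z$ by the open subset of $\A^3_{b,c,d}$ on which \eqref{eq:brumer} is smooth. The universal curve is $C_{b,c,d}$, and $P$ is its point at infinity with $y/x^3=0$.
\end{prop}

\begin{proof}
Locally on the base, let $\omega_0$ generate the differentials vanishing along $P$, and put $\omega_1=\phi^{-1}\omega_0$. This basis is adapted, and is unique up to a scalar. By Theorem \ref{thm:stack} we get a model $(A,B)\in\cZ$ with $x(P)=\infty$, unique up to $\G_m\ltimes\Lambda$. Write $A$ as in \eqref{eq:Lambda}, and $B=\sum B_ix^i$.

Using $\Lambda$, we make $y/x^3$ vanish at $P$. Then $B_6=0$, and $r$ is a unit because $P$ is admissible. Scalars $t$ multiply $A$ by $t$, so we normalize $r=1$. The remaining substitutions are $j=\sigma(3x^2+3x+2)$, which send $(s,B_5)$ to $(s+2\sigma,B_5-3\sigma)$. Exactly one of them makes $s+B_5=0$. The resulting local models are unique, so they glue. Hence the functor is represented by the subscheme $r=1$, $B_6=0$, $B_5=-s$ of $\cZ$.

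Put $c=s$, and apply \eqref{eq:shift} with $j=-(cx^2+(c+1)x+c)$. Then $A$ becomes $A^*=x^3+cx^2+(c+1)x+1$, and $B$ becomes a polynomial $B^*$ of degree at most 4. The sextic $f=A^2+4B=A^{*2}+4B^*$ is unchanged. The coefficients $(a_6,\dots,a_0)$ of $A^{*2}$ are
\[ (1,\ 2c,\ c^2+2c+2,\ 2c^2+2c+2,\ c^2+4c+1,\ 2c+2,\ 1). \]
The condition $B\in W$ is obtained by dividing the equations \eqref{eq:lin} for $f$ by 4. It reads $B_1^*=B_2^*-B_4^*=1+3B_0^*$. Its general solution is
\[ B^*=b+(1+3b)x+(1-\lambda+3b)x^2+(b-2\lambda-d)x^3-\lambda x^4, \]
with free parameters $b,d,\lambda$. Substituting in \eqref{eq:quad} gives $\tilde q=q(f)/16=\lambda-bd$. Setting $\lambda=bd$ yields \eqref{eq:brumer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brumer}]
Choose a model in $\cZ(k)$. We claim that some point of $\PP^1(k)$ is neither a branch point nor a zero of $u^2+uv-v^2$. If $\operatorname{char}k\neq2$, one of $0,\infty$ works, by Lemma \ref{lem:smooth}. If $\operatorname{char}k=2$, at most $3+2$ points are excluded, while $\#\PP^1(k)\ge9$.

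The fibre over this point is \'etale of degree 2, so it splits on a suitable quadratic twist of $(C,\iota)$. That twist has an admissible $k$-point, and Proposition \ref{prop:brumer} applies.
\end{proof}

\begin{rem}
The fields $\F_2$ and $\F_4$ must be excluded. Take $\eta=\eta'=1$, $c_6=\phi$, $c_0=\phi'$ and all other $c_i=0$ in \eqref{eq:qtilde}. This gives the point
\[ y^2+(x^2+x)y=x^6+x^2+1 \]
of $\cZ(\F_2)$. Its branch points are the three points of $\PP^1(\F_2)$, and the other two points of $\PP^1(\F_4)$ are the zeros of $u^2+uv-v^2$. So no quadratic twist of this pair has an admissible point over either field.
\end{rem}

\begin{rem}
Theorem \ref{thm:main} also says when two members of Brumer's family are isomorphic, another question from \cite[\S7.2]{CM}. Outside characteristic 2, they are isomorphic as RM-5 curves over $k$ exactly when their sextics $A^{*2}+4B^*$ lie in the same $(\cO\otimes k)^\times$-orbit. Outside characteristics 2 and 5, they are isomorphic as RM-5 curves over $\bar k$ exactly when they give the same point $(\gamma:U:V:\xi)$.
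\end{rem}

\end{document}
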